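\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title{Asymptotic multiplicities by induction on dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof of Cutkosky's theorem on the growth of graded families of ideals, which is the main theorem of \cite{C3}. For a local ring $R$ of dimension $d$, the theorem says that
$$
\lim_{n\rightarrow\infty}\frac{\ell_R(R/I_n)}{n^d}
$$
exists for every graded family $\{I_n\}$ of $m_R$-primary ideals exactly when the nilradical of $\hat R$ has dimension less than $d$.

In Section \ref{SecAsym} we state this result (Theorem \ref{Main}) and review its earlier proofs. We then state the inequality from which we deduce it (Theorem \ref{Power}): if $m_R^n\subset I$, then
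$$
\ell_R(R/I^k)\le k^d\left(\ell_R(R/I)+Cn^{d-1}\right),
$$
where $C$ depends only on $R$. With this inequality, the limit exists for the same reason as in Fekete's lemma on subadditive sequences.

Section \ref{SecApp} treats applications. The ``Volume = Multiplicity'' formula and the Minkowski inequality for graded families follow in a few lines. We also recover the theorem of \cite{C3} that the epsilon multiplicity of a module is a limit.

Section \ref{SecProof} contains the whole proof of Theorems \ref{Main} and \ref{Power}, and can be read on its own. The inequality is proved on a reduced curve by using the conductor, and it passes from a generic hypersurface section to the ring with the same constant. Apart from dimension theory and the Artin-Rees lemma, the only result used is the finiteness of normalization, and only in dimension one. There is no blowup, Izumi theorem, semigroup or convex body in the proof, and it is the same for all characteristics and residue fields. The application to epsilon multiplicity is proved in Section \ref{SecEps}.

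\section{Asymptotic multiplicities}\label{SecAsym}

\subsection{Graded families of ideals}

Local rings are assumed to be Noetherian. We write $m_R$ for the maximal ideal of $R$, $\hat R$ for its completion, $N(R)$ for its nilradical and $\ell_R$ for length. The zero module has dimension $-1$. If $M$ is a finitely generated $R$-module of dimension at most $s$, with $s\ge 0$, then the Hilbert-Samuel polynomial provides a constant $\gamma$ such that
\begin{equation}\label{eqHS}
\ell_R(M/m_R^nM)\le \gamma n^s\quad\mbox{for all }n\ge 1.
\end{equation}
An $m_R$-primary ideal $I$ has multiplicity $e(I)=\lim_k d!\,\ell_R(R/I^k)/k^d$, where $d=\dim R$.

By a graded family of $m_R$-primary ideals we mean ideals $I_0=R,I_1,I_2,\ldots$, which are $m_R$-primary in positive degree and satisfy $I_mI_n\subset I_{m+n}$. For such a family we may fix $c\ge 1$ with $m_R^c\subset I_1$, and then
\begin{equation}\label{eqc}
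m_R^{cn}\subset I_n\quad\mbox{for all }n.
\end{equation}

\subsection{Limits of lengths}

\begin{Theorem}\label{Main}(Cutkosky, Theorem 1.1 \cite{C2}, Theorem 2.4 \cite{C3})
The following conditions on a local ring $R$ of dimension $d$ are equivalent.
\begin{enumerate}
\item[1)] $\dim N(\hat R)<d$.
\item[2)] For each graded family $\{I_n\}$ of $m_R$-primary ideals, the sequence $\ell_R(R/I_n)/n^d$ converges.
\end{enumerate}
\end{Theorem}

The question goes back to Ein, Lazarsfeld and Smith \cite{ELS} and Musta\c{t}\u{a} \cite{Mus}. Lazarsfeld and Musta\c{t}\u{a} \cite{LM} obtained the limit at closed points of varieties over an algebraically closed field, and Cutkosky extended this in \cite{C1} and \cite{C2}. That 2) implies 1) is an observation of Dao and Smirnov, recorded in \cite{C2}.

The proof of 2) in \cite{C2} and \cite{C3} reduces to a complete domain and constructs a valuation of rational rank $d$ from a normalized blowup. It compares this valuation with the $m_R$-adic order by an Izumi type theorem, and counts values by the theory of Okounkov bodies \cite{Ok}, \cite{LM}, \cite{KK}. Das and Meng \cite{DM} give an analytic proof which applies to more general families. It retains the valuation and the approximation theorem for semigroups of \cite{KK}. Recently Cutkosky \cite{C5} has developed the theory of $\lim e(I_n)/n^d$ without Okounkov bodies, but Theorem \ref{Main} is quoted there and is not reproved.

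\subsection{An inequality for powers of an ideal}

\begin{Theorem}\label{Power}
Suppose that $R$ is a local ring of dimension $d>0$ with $\dim N(\hat R)<d$. Then there is a constant $C\ge 0$ such that
\begin{equation}\label{eqPower}
\ell_R(R/I^k)\le k^d\left(\ell_R(R/I)+Cn^{d-1}\right)
\end{equation}
for all positive integers $k,n$ and all ideals $I$ with $m_R^n\subset I\subset R$.
\end{Theorem}

Dividing by $k^d$ and letting $k\rightarrow\infty$, we find for $I\ne R$ that
\begin{equation}\label{eqLech}
\frac{e(I)}{d!}\le \ell_R(R/I)+Cn^{d-1}.
\end{equation}
For regular $R$ this holds with $C=0$, by Lech's inequality \cite{Le}. Blum and Liu (Lemma 13 \cite{BL}) used Okounkov bodies to show that $e(I)\le (1+\varepsilon)d!\,\ell_R(R/I)$ when $m_R^n\subset I\subset m_R^{\lceil\delta n\rceil}$ and $n\gg 0$, for $R$ analytically irreducible with algebraically closed residue field. Huneke, Ma, Quy and Smirnov (Section 2 \cite{HMQS}) proved and generalized this in positive characteristic by means of the Frobenius map. Their estimates include a Hilbert-Kunz analog of (\ref{eqLech}).

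The tools in our proof of Theorem \ref{Power} come from the literature on Lech's inequality. Slicing an ideal by the colon ideals $I:x^j$ is the method of Mumford (Lemma 3.6 \cite{Mum}) and of Lemma 5.1 \cite{HMQS}. Generic hypersurface sections were studied by Hochster \cite{Ho}, and the argument that we use for them appears in Ma and Smirnov \cite{MS}, where it is credited to Ulrich. An asymptotic Lech inequality for curves is Proposition 4.10 \cite{HMQS}. These tools are combined in inductions on dimension in \cite{HMQS}, \cite{MS} and the recent paper of Chen and Liu \cite{CL}, in order to bound the ratio $e(I)/\ell_R(R/I)$. What we add is that the additive error $Cn^{d-1}$ passes through such an induction without loss, and that this is enough to prove Theorem \ref{Main}.

\section{Applications}\label{SecApp}

The next formula was proved in this generality in \cite{C4}, following \cite{ELS}, \cite{Mus}, \cite{LM} and \cite{C2}. Our proof also gives a one-sided rate of convergence.

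\begin{Corollary}\label{Vol}
Suppose that $d=\dim R>0$ and $\dim N(\hat R)<d$. Let $\{I_n\}$ be a graded family of $m_R$-primary ideals, and let $v=\lim_n\ell_R(R/I_n)/n^d$. With $c$ as in (\ref{eqc}) and $C$ as in Theorem \ref{Power},
$$
v\le \frac{e(I_p)}{d!\,p^d}\le \frac{\ell_R(R/I_p)}{p^d}+\frac{Cc^{d-1}}{p}\quad\mbox{for all }p\ge 1.
$$
In particular, $\lim_p e(I_p)/p^d=d!\,v$.
\end{Corollary}

\begin{proof}
The first inequality holds since $I_p^k\subset I_{pk}$ for all $k$. The second is (\ref{eqLech}) with $n=cp$.
\end{proof}

\begin{Corollary}(Theorem 3.2 \cite{C3})
With $R$ as in Corollary \ref{Vol}, let $\{I_n\}$ and $\{J_n\}$ be graded families of $m_R$-primary ideals. Let $v_1,v_2,v_3$ be the limits of Theorem \ref{Main} for $\{I_n\}$, $\{J_n\}$ and $\{I_nJ_n\}$. Then $v_3^{1/d}\le v_1^{1/d}+v_2^{1/d}$.
\end{Corollary}

\begin{proof}
We argue as in \cite{Mus}. The inequality of Teissier \cite{T} and Rees and Sharp \cite{RS} states that $e(I_pJ_p)^{1/d}\le e(I_p)^{1/d}+e(J_p)^{1/d}$. Divide by $p$ and apply Corollary \ref{Vol}.
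\end{proof}

Now let $E$ be a submodule of a free module $F=R^n$. Write $R[F]=\bigoplus F^k$ for the symmetric algebra of $F$, and $R[E]=\bigoplus E^k$ for the subalgebra generated by $E$. Ulrich and Validashti \cite{UV} define the epsilon multiplicity as a normalized limsup of the lengths of the modules $(E^k:_{F^k}m_R^{\infty})/E^k$.

\begin{Theorem}\label{Eps}(Theorem 3.6 \cite{C3})
Suppose that $R$ is analytically unramified of dimension $d>0$, and that $E\subset F$ has rank $e$. Then the sequence
$$
\frac{\ell_R\left((E^k:_{F^k}m_R^{\infty})/E^k\right)}{k^{d+e-1}}
$$
has a finite limit.
\end{Theorem}

When $d=0$, the ring is a field and the lengths are eventually polynomial in $k$, so a finite limsup is again a limit. The proof of Theorem \ref{Eps} in \cite{C3} repeats the valuation construction for graded algebras. In Section \ref{SecEps} we deduce the theorem from the statement of Theorem \ref{Main}. For ideals, the hypothesis on $R$ has recently been removed in \cite{C6}.

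\section{The proof of Theorem \ref{Main}}\label{SecProof}

We use the following standard fact: a reduced ring which is essentially of finite type over a complete local ring has module finite normalization (Scholie 7.8.3 \cite{EGA}).

\subsection{Proof of Theorem \ref{Power}}

Completion does not change the lengths in (\ref{eqPower}). So it suffices to prove (\ref{eqPower}) for local rings $R$ which are essentially of finite type over a complete local ring and satisfy $\dim N(R)<d$. We do this by induction on $d\ge 1$.

We may assume that $R$ is reduced. Indeed, let $N=N(R)$. Since $m_R^{nk}\subset I^k$, (\ref{eqHS}) gives
$$
\ell_R(R/I^k)\le \ell_R(R/(I^k+N))+\ell_R(N/m_R^{nk}N)\le \ell_R(R/(I^k+N))+\gamma (nk)^{d-1}.
$$
As $\ell_R(R/(I+N))\le \ell_R(R/I)$, a constant $C$ for $R/N$ yields the constant $C+\gamma$ for $R$.

\medskip
\noindent{\it The case $d=1$.}
The normalization $\overline R$ is finite over $R$. It is thus a finite product of semilocal Dedekind domains, and so a principal ideal ring. Fix a nonzerodivisor $f\in R$ with $f\overline R\subset R$, and let $\delta=\ell_R(\overline R/f\overline R)<\infty$. Write $I\overline R=g\overline R$. Then $g$ is a nonzerodivisor, because $I$ contains one. We have $fg^k\overline R=I^k(f\overline R)\subset I^k$, so
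$$
\ell_R(R/I^k)\le \ell_R(\overline R/fg^k\overline R)=\delta+k\,\ell_R(\overline R/g\overline R).
$$
Further, $\ell_R(\overline R/g\overline R)\le \ell_R(\overline R/R)+\ell_R(R/I)\le \delta+\ell_R(R/I)$. Thus (\ref{eqPower}) holds with $C=2\delta$.

\medskip
\noindent{\it The case $d\ge 2$.}
Let $m_R=(a_1,\ldots,a_r)$, let $t_1,\ldots,t_r$ be variables, and set
$$
S=R[t_1,\ldots,t_r]_{m_RR[t_1,\ldots,t_r]},\qquad x=a_1t_1+\cdots+a_rt_r,\qquad T=S/xS.
$$
The ring $S$ is flat over $R$ and $m_S=m_RS$. Hence $\dim S=d$, and extending ideals from $R$ to $S$ preserves colength. So it suffices to prove (\ref{eqPower}) for ideals $I$ of $S$ which contain $m_S^n$.

The induction hypothesis applies to $T$. The minimal primes of $S$ are extended from minimal primes of $R$, none of which contains all the $a_i$. Thus $x$ avoids them, and $\dim T=d-1$. After inverting $a_i$ we can solve the equation $x=0$ for $t_i$, so $T[1/a_i]$ is a localization of a polynomial ring over the reduced ring $R[1/a_i]$. Therefore a power of each $a_i$ kills $N(T)$, and $\dim N(T)\le 0<d-1$. Let $C$ be a constant for $T$.

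For any ideal $J$ of $S$ there are exact sequences
$$
0\rightarrow S/(J:x^{j+1})\stackrel{x}{\rightarrow} S/(J:x^j)\rightarrow T/(J:x^j)T\rightarrow 0.
$$
If $m_S^s\subset J$, then $J:x^s=S$, and adding lengths gives
\begin{equation}\label{eqSlice}
\ell_S(S/J)=\sum_{j=0}^{s-1}\ell_T\left(T/(J:x^j)T\right).
\end{equation}
Put $L_j=(I:x^j)T$, an ideal containing $m_T^n$. Since $(I:x^j)^k\subset I^k:x^{jk}$, we have $L_j^k\subset (I^k:x^i)T$ for each of the $k$ integers $i$ with $jk\le i<(j+1)k$. We apply (\ref{eqSlice}) to $I^k$ with $s=nk$, then the induction hypothesis, and then (\ref{eqSlice}) to $I$ with $s=n$:
\begin{align*}
\ell_S(S/I^k)&\le k\sum_{j=0}^{n-1}\ell_T(T/L_j^k)\\
&\le k^d\sum_{j=0}^{n-1}\left(\ell_T(T/L_j)+Cn^{d-2}\right)
=k^d\left(\ell_S(S/I)+Cn^{d-1}\right).
\end{align*}
This completes the induction. \qed

\subsection{Proof that 1) implies 2)}

If $d=0$, then $R$ is a field and $I_n=0$ for $n\ge 1$. So suppose that $d>0$, and fix $p\ge 1$. Write $n=kp+r$ with $0\le r<p$. By (\ref{eqc}) we have $I_p^{cp}\subset m_R^{cr}\subset I_r$, so that $I_p^{k+cp}\subset I_n$. Since $m_R^{cp}\subset I_p$, Theorem \ref{Power} gives
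$$
\ell_R(R/I_n)\le (k+cp)^d\left(\ell_R(R/I_p)+C(cp)^{d-1}\right).
$$
Divide by $n^d$ and let $n\rightarrow\infty$ to obtain
$$
\limsup_{n\rightarrow\infty}\frac{\ell_R(R/I_n)}{n^d}\le \frac{\ell_R(R/I_p)}{p^d}+\frac{Cc^{d-1}}{p}.
$$
Taking the liminf over $p$, we see that the limit exists and is finite. \qed

\subsection{Proof that 2) implies 1)}

We use a variant of the example of Dao and Smirnov (see \cite{C2} and Theorem 4.1 \cite{C3}). Suppose that $\dim N(\hat R)=d$. A graded family of $m_{\hat R}$-primary ideals contracts to a graded family in $R$ with the same colengths, so we may assume that $R$ is complete. Then $N(R)$ has an associated prime $P={\rm ann}(x)$, with $x\in N(R)$ and $\dim R/P=d$. Since $x\in P$, we have $x^2=0$. For $n\ge 1$ define
$$
b_n=n-2^{\lfloor\log_2n\rfloor},\qquad I_n=m_R^n+xm_R^{b_n}.
$$
This is a graded family of $m_R$-primary ideals, because $x^2=0$ and $b_{m+n}\le m+b_n$. As $b_n\le n/2$, the Artin-Rees lemma gives $xR\cap m_R^n\subset xm_R^{b_n}$ for large $n$. For such $n$ we have $xR\cap I_n=xm_R^{b_n}$, and since $xR\cong R/P$,
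$$
\ell_R(R/I_n)=\ell_R\left(R/(xR+m_R^n)\right)+\ell_R\left(R/(P+m_R^{b_n})\right).
$$
Divide by $n^d$. The first term converges. The second is zero when $n=2^j$. When $n=2^j-1$ we have $b_n=(n-1)/2$, and along these $n$ the second term tends to $e(m_{R/P})/(2^dd!)>0$. So 2) fails. \qed

\section{Proof of Theorem \ref{Eps}}\label{SecEps}

In this section $R$ is analytically unramified of dimension $d>0$. For $e\ge 1$, let $B=R[x_1,\ldots,x_e]=\bigoplus B_k$ with the standard grading, and let $q=d+e-1$.

\subsection{Limits for graded subalgebras}

\begin{Lemma}\label{Mult}
Suppose that $U$ and $V$ are submodules of finite colength in an $R$-module $G$, and that $y^sU\subset V$ for some $y\in R$ and $s\ge 0$. Then
$$
\ell_R(G/V)\le \ell_R(G/U)+s\,\ell_R(G/(V+yG)).
$$
\end{Lemma}

\begin{proof}
Let $M=G/V$. Then $y^sM$ is a quotient of $G/U$, and each $y^iM/y^{i+1}M$ is a quotient of $M/yM$.
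\end{proof}

The next proof is a Riemann sum argument, of the kind used for subadditive functions by Witt Nystr\"om \cite{WN}.

\begin{Proposition}\label{Primary}
Suppose that $A=\bigoplus A_k$ is a graded $R$-subalgebra of $B$ with $m_R^cB_1\subset A_1$ for some $c\ge 1$. Then $\ell_R(B_k/A_k)/k^q$ converges.
\end{Proposition}

\begin{proof}
Order monomials lexicographically. For $\alpha\in\NN^e$, let $|\alpha|$ be the sum of its coordinates. Let $I_\alpha$ be the ideal of coefficients of $x^\alpha$ in those elements of $A_{|\alpha|}$ which involve no larger monomial, and let $h(\alpha)=\ell_R(R/I_\alpha)$. Then
$$
I_\alpha I_\beta\subset I_{\alpha+\beta},\qquad m_R^{c|\alpha|}\subset I_\alpha,\qquad \ell_R(B_k/A_k)=\sum_{|\alpha|=k}h(\alpha).
$$
For $0\ne a\in\NN^e$, the limit $\varphi(a)=\lim_n h(na)/n^d$ exists by Theorem \ref{Main}, applied to the ideals $I_{na}\cap m_R$ for $n\ge 1$.

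Choose $y\in m_R$ with $\dim R/yR=d-1$. If $\alpha\le\beta$ in each coordinate and $\beta\neq 0$, then $y^{c|\beta-\alpha|}I_\alpha\subset I_\beta$. By Lemma \ref{Mult} and (\ref{eqHS}), there is a constant $\gamma$, independent of $\alpha$ and $\beta$, such that
\begin{equation}\label{eqLip}
h(\beta)\le h(\alpha)+\gamma|\beta-\alpha|\,|\beta|^{d-1}.
\end{equation}

We claim that $h(\alpha_k)/k^d$ converges whenever $|\alpha_k|=k$ and $\alpha_k/k$ tends to a point $w$ with positive coordinates. Given $0<\delta<1$, choose $0\ne a\in\NN^e$ such that, with $p=|a|$, we have $(1-\delta)a/p<w<(1+\delta)a/p$ in each coordinate. For large $k$,
$$
\lfloor (1-\delta)k/p\rfloor a\le\alpha_k\le\lfloor(1+\delta)k/p\rfloor a.
$$
Applying (\ref{eqLip}) to these two inequalities gives
$$
\limsup_k\frac{h(\alpha_k)}{k^d}\le\frac{\varphi(a)}{p^d}+\gamma\delta,\qquad
\liminf_k\frac{h(\alpha_k)}{k^d}\ge\frac{\varphi(a)}{p^d}-2^{d-1}\gamma\delta.
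$$
Since $\delta$ is arbitrary, the claim follows.

For $u\in\RR_{\ge0}^{e-1}$, let
$$
\alpha_k(u)=\Big(\lfloor ku_1\rfloor,\ldots,\lfloor ku_{e-1}\rfloor,\,k-\sum_i\lfloor ku_i\rfloor\Big).
$$
Set $g_k(u)=h(\alpha_k(u))/k^d$ if $\alpha_k(u)\in\NN^e$, and $g_k(u)=0$ otherwise. Then $\ell_R(B_k/A_k)/k^q=\int g_k$, where for $e=1$ the domain is a single point of mass one. The $g_k$ are uniformly bounded by (\ref{eqHS}), and vanish outside $[0,2]^{e-1}$. By the claim, they converge at $u$ if all $u_i>0$ and $\sum u_i<1$. They are eventually zero at $u$ if $\sum u_i>1$. Dominated convergence finishes the proof.
\end{proof}

\begin{Proposition}\label{Trunc}
Suppose that $A$ is a graded $R$-subalgebra of $B$ with $fB_1\subset A_1$ for some nonzerodivisor $f\in m_R$. Let $c\ge 1$ and $Q_k=m_R^{ck}B_k$. Then $\ell_R(B_k/(A_k+Q_k))/k^q$ converges.
\end{Proposition}

\begin{proof}
For $L\ge 1$, let $D$ be the subalgebra generated by $A$ and $m_R^LB_1$, so that $D_k=\sum_{i=0}^k m_R^{Li}B_iA_{k-i}$. Proposition \ref{Primary} applies to $D$, to $Q=\bigoplus Q_k$ and to $D\cap Q$. Hence
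$$
\ell_R(B_k/(D_k+Q_k))=\ell_R(B_k/D_k)+\ell_R(B_k/Q_k)-\ell_R(B_k/(D_k\cap Q_k))
$$
converges after division by $k^q$.

Let $s=\lceil ck/L\rceil$. The summands of $D_k$ with $i\ge s$ lie in $Q_k$. Those with $i<s$ are multiplied into $A_k$ by $f^s$, since $f^iB_i\subset A_i$. Thus
$$
f^s(D_k+Q_k)\subset A_k+Q_k\subset D_k+Q_k.
$$
By Lemma \ref{Mult} and (\ref{eqHS}),
\begin{align*}
0&\le \ell_R(B_k/(A_k+Q_k))-\ell_R(B_k/(D_k+Q_k))\\
&\le s\,\ell_R(B_k/(fB_k+Q_k))\le \lceil ck/L\rceil\gamma k^{q-1},
\end{align*}
with $\gamma$ independent of $k$ and $L$. So the limsup and the liminf of our sequence are finite and differ by at most $c\gamma/L$. Let $L\rightarrow\infty$.
\end{proof}

\subsection{The proof of Theorem \ref{Eps}}

As in \cite{C3}, we use Swanson's theorem (Theorem 3.4 \cite{Sw}): for a proper ideal $J$ of a Noetherian ring, there is $c\ge 1$ such that every power $J^k$ has a primary decomposition whose components $\mathfrak q$ satisfy $(\sqrt{\mathfrak q})^{ck}\subset\mathfrak q$.

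The ring $R$ is reduced, so its total quotient ring $K$ is a product of fields, and $m_R$ contains a nonzerodivisor. Let $H_k=E^k:_{F^k}m_R^\infty$. If $e=0$, then $H_k=0$ for $k\ge 1$, so we assume that $e\ge 1$.

The module $V=E\otimes_RK$ is a free direct summand of $K^n$ of rank $e$. Choose a $K$-linear map $\pi:K^n\rightarrow K^e$ which restricts to an isomorphism on $V$. After clearing denominators, $\pi(F)\subset R^e=B_1$. The induced map of symmetric algebras, again denoted by $\pi$, sends $R[F]$ into $B$ and is injective on the $K$-subalgebra generated by $V$. That subalgebra contains every $H_k$, since $m_R$ contains a unit of $K$. Thus
$$
A=\pi(R[E])\subset A'=\pi\Big(\bigoplus H_k\Big)
$$
are graded $R$-subalgebras of $B$ with $A'_k/A_k\cong H_k/E^k$. Since $A_1$ spans $K^e$, there is a nonzerodivisor $f\in m_R$ with $fB_1\subset A_1$.

Apply Swanson's theorem to $J=A_1B$ to obtain $c$, and let $Q_k=m_R^{ck}B_k$. Suppose that $z\in A'_k\cap Q_k$, and let $\mathfrak q$ be one of the given components of $J^k$. If $m_R\subset\sqrt{\mathfrak q}$, then $z\in m_R^{ck}B\subset\mathfrak q$. Otherwise $z\in\mathfrak q$ because a power of $m_R$ multiplies $z$ into $J^k$. Hence $z\in J^k\cap B_k=A_k$.

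It follows that $A'_k/A_k\cong (A'_k+Q_k)/(A_k+Q_k)$, and so
$$
\ell_R(H_k/E^k)=\ell_R(B_k/(A_k+Q_k))-\ell_R(B_k/(A'_k+Q_k)).
$$
Proposition \ref{Trunc}, applied to $A$ and to $A'$, proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{BL} H. Blum and Y. Liu, The normalized volume of a singularity is lower semicontinuous, J. Eur. Math. Soc. 23 (2021).

\bibitem{CL} H.-G. Chen and F. Liu, Asymptotic Lech bounds and Bertini flags, arXiv:2610.17784.

\bibitem{C1} S. D. Cutkosky, Multiplicities associated to graded families of ideals, Algebra Number Theory 7 (2013), 2059--2083.

\bibitem{C2} S. D. Cutkosky, Asymptotic multiplicities of graded families of ideals and linear series, Adv. Math. 264 (2014), 55--113.

\bibitem{C3} S. D. Cutkosky, Asymptotic multiplicities, arXiv:1311.1432.

\bibitem{C4} S. D. Cutkosky, A general volume = multiplicity formula, Acta Math. Vietnam. 40 (2015), 139--147.

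\bibitem{C5} S. D. Cutkosky, Multiplicities of graded families of ideals on Noetherian local rings, arXiv:2603.06844.

\bibitem{C6} S. D. Cutkosky, Limits of Amao multiplicities and epsilon multiplicity, arXiv:2608.12238.

\bibitem{DM} S. Das and C. Meng, Asymptotic colengths for families of ideals: an analytic approach, arXiv:2410.11991.

\bibitem{ELS} L. Ein, R. Lazarsfeld and K. E. Smith, Uniform approximation of Abhyankar valuation ideals in smooth function fields, Amer. J. Math. 125 (2003), 409--440.

\bibitem{EGA} A. Grothendieck and J. Dieudonn\'e, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie, Publ. Math. IHES 24 (1965).

\bibitem{Ho} M. Hochster, Properties of Noetherian rings stable under general grade reduction, Arch. Math. 24 (1973), 393--396.

\bibitem{HMQS} C. Huneke, L. Ma, P. H. Quy and I. Smirnov, Asymptotic Lech's inequality, Adv. Math. 372 (2020), arXiv:1907.08344.

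\bibitem{KK} K. Kaveh and A. G. Khovanskii, Newton-Okounkov bodies, semigroups of integral points, graded algebras and intersection theory, Ann. of Math. 176 (2012), 925--978.

\bibitem{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, Convex bodies associated to linear series, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 783--835.

\bibitem{Le} C. Lech, Note on multiplicities of ideals, Ark. Mat. 4 (1960), 63--86.

\bibitem{MS} L. Ma and I. Smirnov, Uniform Lech's inequality, arXiv:2203.06739.

\bibitem{Mum} D. Mumford, Stability of projective varieties, Enseign. Math. 23 (1977), 39--110.

\bibitem{Mus} M. Musta\c{t}\u{a}, On multiplicities of graded sequences of ideals, J. Algebra 256 (2002), 229--249.

\bibitem{Ok} A. Okounkov, Why would multiplicities be log-concave?, in The orbit method in geometry and physics, Progr. Math. 213 (2003), 329--347.

\bibitem{RS} D. Rees and R. Y. Sharp, On a theorem of B. Teissier on multiplicities of ideals in local rings, J. London Math. Soc. 18 (1978), 449--463.

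\bibitem{Sw} I. Swanson, Powers of ideals: primary decompositions, Artin-Rees lemma and regularity, Math. Ann. 307 (1997), 299--313.

\bibitem{T} B. Teissier, Sur une in\'egalit\'e \`a la Minkowski pour les multiplicit\'es, Ann. of Math. 106 (1977), 38--44.

\bibitem{UV} B. Ulrich and J. Validashti, Numerical criteria for integral dependence, Math. Proc. Cambridge Philos. Soc. 151 (2011), 95--102.

\bibitem{WN} D. Witt Nystr\"om, Transforming metrics on a line bundle to the Okounkov body, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\end{thebibliography}
\end{document}
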